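\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ps}[1]{#1(\!(t)\!)}
\newcommand{\Hahn}[2]{#1(\!(#2)\!)}
\newcommand{\bt}{\underline{t}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Counting universal quantifiers in function fields and Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every field $k$, the $\forall_1\exists$-theory of $k(t)$
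is determined by the existential theory of $k$, and is Turing equivalent to the
existential theory of $k(t)$ with a constant for $t$.
In every characteristic, we find all $n$ and $N$ for which the theory of $k$
determines the $\forall_n\exists$-theory of $k(t_1,\dots,t_N)$.
For Laurent series fields of characteristic zero we prove transfer
at every level of the quantifier hierarchy.
This strengthens theorems of Anscombe and Fehm and answers two of their questions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
By the theorem of Ax and Kochen \cite{AK}, the theory of a field $k$ of
characteristic zero determines that of $\ps{k}$.
The rational function field $k(t)$ obeys no such rule, although its existential theory
depends only on the existential theory of $k$.
Anscombe and Fehm \cite{AF} examined, for both fields, what happens when universal
quantifiers are put in front of an existential formula.
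Following them, we write $\Th_{\forall_n\exists}$ for the true positive boolean
combinations of sentences $\forall x_1,\dots,x_n\,\psi$ with $\psi$ existential.
Their main theorems include the following.

\begin{theorem}[{\cite[Theorems 1.3(b)--(d) and 1.4(a),(c)]{AF}}]\label{thm:old}
For all fields $k$ and $l$:
\begin{enumerate}[$(a)$]
\item An inclusion of the $\forall_1\exists$-theories of $k$ and $l$ passes to $k(t)$ and $l(t)$.
\item $\Th_{\forall_1\exists}(k(t))$ is decidable provided that both
$\Th_\exists(k(t),t)$ and $\Th_{\forall_1\exists}(k)$ are.
\item $\Th_\exists(k(t),t)$ is decidable provided that $\Th_{\forall_1\exists}(k(t))$ is
and that $k$ has an existential definition in $k(t)$ without parameters.
\item In characteristic zero, inclusion and decidability of $\forall\exists$-theories
pass from $k$ to $(\ps{k},v_t,t)$, and those of $\forall_1\exists$-theories
pass from $k$ to $(\ps{k},v_t)$.
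\end{enumerate}
\end{theorem}

Our first result removes the conditions on $k$ from $(b)$ and $(c)$.
It also shows that the $\forall_1\exists$-theory of $k(t)$ carries no
information beyond its existential theory.

\begin{theorem}\label{thm:one}
Let $k$ and $l$ be arbitrary fields.
\begin{enumerate}[$(a)$]
\item $\Th_{\forall_1\exists}(k(t))=\Th_{\forall_1\exists}(l(t))$ if and only if
$\Th_\exists(k(t))=\Th_\exists(l(t))$.
These equalities follow from $\Th_\exists(k)=\Th_\exists(l)$, and are equivalent to it
when $k$ and $l$ are infinite.
\item $\Th_{\forall_1\exists}(k(t))$ and $\Th_\exists(k(t),t)$ are Turing equivalent.
The second is many-one reducible to the first.
\end{enumerate}
\end{theorem}

The closest earlier result to $(a)$ is \cite[Lemma 5.2]{AF}, which treats the case where
$k$ is existentially closed in $l$.
For inclusions instead of equalities, Proposition \ref{prop:inclusion} replaces the
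hypothesis of Theorem \ref{thm:old}$(a)$ by a necessary and sufficient one.
The Turing equivalence in $(b)$ cannot be improved to a many-one equivalence
(Remark \ref{rem:manyone}).

Next we allow more universal quantifiers and more variables.
Throughout, $k(\bt)$ stands for $k(t_1,\dots,t_N)$.

\begin{theorem}\label{thm:many}
Let $n,N\geq1$.
\begin{enumerate}[$(a)$]
\item Suppose $N\geq 2$. If $\Th_\exists(k)=\Th_\exists(l)$ and
$\Th_{\forall_2\exists}(k)\subseteq\Th_{\forall_2\exists}(l)$, then
$\Th_{\forall_2\exists}(k(\bt))\subseteq\Th_{\forall_2\exists}(l(\bt))$.
\item Let $p$ be zero or a prime. The implication
\[
 k\equiv l\quad\Longrightarrow\quad
 \Th_{\forall_n\exists}(k(\bt))=\Th_{\forall_n\exists}(l(\bt))
\]
holds for all fields $k,l$ of characteristic $p$ if and only if $n=1$, or $n=2$ and $N\geq2$.
In all other cases it fails for $\RR$ and any nonarchimedean real closed field
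if $p=0$, and for $\overline{\FF}_p$ and any larger algebraically closed field if $p>0$.
\end{enumerate}
\end{theorem}

In \cite[Remark 5.4]{AF} a result of Vollprecht is announced, according to which
$\RR(t)$ and $\RR^*(t)$ have different $\forall_3\exists$-theories for every proper
elementary extension $\RR^*$ of $\RR$.
The case of two universal quantifiers is left open there, and part $(b)$ settles it.

Finally, we extend Theorem \ref{thm:old}$(d)$ in two directions and give a positive
answer to \cite[Question 6.5]{AF}. We write $\Sigma_n$ and $\Pi_n$ for the usual
levels of the quantifier hierarchy, so that $\Pi_2$ is $\forall\exists$.

\begin{theorem}\label{thm:Laurent}
Let $k,l$ be fields of characteristic zero, $n\geq1$, and $\mathsf F\in\{\Sigma_n,\Pi_n\}$.
\begin{enumerate}[$(a)$]
\item If $\Th_{\mathsf F}(k)\subseteq\Th_{\mathsf F}(l)$, then
$\Th_{\mathsf F}(\ps{k},v_t,t)\subseteq\Th_{\mathsf F}(\ps{l},v_t,t)$.
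Moreover, $\Th_{\mathsf F}(\ps{k},v_t,t)$ is many-one reducible to $\Th_{\mathsf F}(k)$.
\item Both statements in $(a)$ hold with $\forall_n\exists$ in place of $\mathsf F$
if the constant $t$ is omitted.
\item Let $(K,v),(L,w)$ be henselian valued fields of residue characteristic zero.
If $\Th_{\mathsf F}(Kv)\subseteq\Th_{\mathsf F}(Lw)$ and
$\Th_{\mathsf F}(vK)\subseteq\Th_{\mathsf F}(wL)$, then
$\Th_{\mathsf F}(K,v)\subseteq\Th_{\mathsf F}(L,w)$.
\end{enumerate}
\end{theorem}

All our results are unconditional. We make no progress, however, on Laurent series
fields of positive characteristic, where \cite[Theorem 1.4(b),(c)]{AF} still rests on the
hypothesis (R4).

Section \ref{sec:den} contains the main tool. If an existential formula holds at the
generic point of affine space, we find a polynomial that vanishes wherever the formula
fails and that is existentially definable without parameters.
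Section \ref{sec:one} applies this to one universal quantifier and
Section \ref{sec:two} to two.
The counterexamples are constructed in Section \ref{sec:counter}, and
Section \ref{sec:Laurent} deals with valued fields.

\section{Denominators}\label{sec:den}

\noindent
Fields are structures in the language of rings, and formulas have no parameters.
To compare $\forall_n\exists$-theories, or to decide them with an oracle, it is enough
to consider single sentences $\forall x_1,\dots,x_n\,\psi$ with $\psi$ existential.
We freely use two classical facts.
\begin{enumerate}[(F1)]
\item An infinite field $k$ is existentially closed in $k(\bt)$.
We write $k\preccurlyeq_\exists k(\bt)$.
\item Every intermediate field of $k(\bt)/k$ of transcendence degree one over $k$ has the
form $k(s)$. This is L\"uroth's theorem as extended by Gordan and Igusa, see
\cite[\S1.1]{Sch}. In particular, all $k(\bt)$-points of a smooth curve of genus one
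over $k$ are $k$-points.
\end{enumerate}
We also need the following part of \cite[Lemma 3.3]{AF}.
\begin{enumerate}[(F1)]
\setcounter{enumi}{2}
\item If $\Th_{\forall_n\exists}(A)\subseteq\Th_{\forall_n\exists}(B)$ and $b\in B^n$,
then some elementary extension of $A$ embeds into some elementary extension of $B$
with image containing the entries of $b$.
\end{enumerate}

Fix an existential formula $\psi(x_1,\dots,x_n)$. Modulo the theory of fields it can be
rewritten effectively as
\[
 \exists y_1,\dots,y_m\ \bigwedge\nolimits_j f_j(\underline x,\underline y)=0,
 \qquad f_j\in\ZZ[\underline x,\underline y].
\]
Write $k[X]=k[X_1,\dots,X_n]$.

\begin{definition}
A nonzero $q\in k[X]$ of degree at most $D$ is a \emph{$D$-denominator} of $\psi$
if there are $p_1,\dots,p_m\in k[X]$ of degree at most $D$ such that
$f_j(X,p_1/q,\dots,p_m/q)=0$ for all $j$.
We let $V_D(k)$ be the $k$-linear span of the $D$-denominators.
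\end{definition}

\begin{lemma}\label{lem:den}
Let $k$ be a field.
\begin{enumerate}[$(a)$]
\item $k(t_1,\dots,t_n)\models\psi(t_1,\dots,t_n)$ if and only if $V_D(k)\neq0$ for some $D$.
\item If $F$ is an extension of $k$, $b\in F^n$, and $g(b)\neq0$ for some $g\in V_D(k)$,
then $F\models\psi(b)$.
\item The coefficient tuples of the nonzero elements of $V_D(k)$ are defined by an
existential formula. This formula is independent of $k$ and computable from $\psi$ and $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, bring the witnesses to a common denominator.
In $(b)$, some $D$-denominator $q$ satisfies $q(b)\neq0$.
Evaluation at $b$ is then a homomorphism $k[X,q^{-1}]\to F$, and it maps the $p_i/q$ to
witnesses for $\psi(b)$.
For $(c)$, clearing denominators turns the equations in the definition into polynomial
conditions on the coefficients of $q$ and the $p_i$.
As $\dim V_D(k)\leq\binom{n+D}{n}$, every nonzero element of $V_D(k)$ is a linear
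combination of that many $D$-denominators, repetitions allowed.
\end{proof}

Order the monomials by degree and then lexicographically, and call a polynomial
\emph{monic} if its leading coefficient is $1$.
Suppose that $V_D(k)\neq0$, and consider the monic elements of $V_D(k)$ with the least
possible leading monomial. There is only one, since the difference of two of them would
have a smaller leading monomial. We call it $g_k$, suppressing $\psi$ and $D$.

\begin{lemma}\label{lem:canonical}
Suppose that $V_D(k)\neq0$. There is an existential formula $\chi(\underline c)$ such that
for every field $l$ with $\Th_\exists(l)=\Th_\exists(k)$ we have $V_D(l)\neq0$, and the
coefficient tuple of $g_l$ is the only solution of $\chi$ in $l$.
One can compute $\chi$ from $\psi$ and $D$ with an oracle for $\Th_\exists(k)$.
\end{lemma}

\begin{proof}
For each of the finitely many monomials $\mu$ of degree at most $D$,
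Lemma \ref{lem:den}$(c)$ gives an existential formula $\chi_\mu$ that defines the monic
elements of $V_D$ with leading monomial $\mu$.
The least $\mu$ for which $\exists\underline c\,\chi_\mu$ holds is the same in $k$ and in $l$,
and the oracle finds it. Take $\chi=\chi_\mu$ for this $\mu$.
\end{proof}

\section{One universal quantifier}\label{sec:one}

\noindent
In this section $n=1$. The first lemma lets us assume that the constant field is infinite.

\begin{lemma}\label{lem:vars}
For every field $k$ and every $N\geq1$,
\[
 \Th_\exists(k(\bt),t_1)=\Th_\exists(k(t),t)\qquad\text{and}\qquad
 \Th_{\forall_1\exists}(k(\bt))=\Th_{\forall_1\exists}(k(t)).
\]
\end{lemma}

\begin{proof}
We have $k(t_1)\preccurlyeq_\exists k(\bt)$ by (F1). This gives the first equality and the
inclusion from left to right in the second.
For the other inclusion, note that each $b\in k(\bt)$ lies in a subfield isomorphic to $k(t)$,
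namely $k(t_1)$ if $b\in k$, and $k(b)$ otherwise.
\end{proof}

\begin{proposition}\label{prop:decide}
Let $k$ and $l$ be infinite fields.
\begin{enumerate}[$(a)$]
\item If $\Th_\exists(k)=\Th_\exists(l)$, then
$\Th_{\forall_1\exists}(k(t))=\Th_{\forall_1\exists}(l(t))$.
\item $\Th_{\forall_1\exists}(k(t))$ is Turing reducible to $\Th_\exists(k(t),t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi(x)$ be existential. If $V_D(k)=0$ for all $D$, then $\psi(t)$ fails in $k(t)$,
and so does $\forall x\,\psi$. Otherwise fix $D$ with $V_D(k)\neq0$.
By Lemma \ref{lem:den}$(b)$, $\psi$ holds at every element of $k(t)$ that is not a root of $g_k$.
The roots of $g_k$ in $k(t)$ lie in $k$. By (F1), therefore, $k(t)\models\forall x\,\psi$ if
and only if every root of $g_k$ in $k$ satisfies $\psi$ in $k$.

Let $\chi$ be as in Lemma \ref{lem:canonical}. Let $\rho_r$ be the existential sentence
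saying that some solution of $\chi$ is the coefficient tuple of a polynomial with $r$
distinct roots. Let $\rho'_r$ say in addition that these $r$ roots satisfy $\psi$.
Since $g_k$ has at most $D$ roots,
\begin{equation}\label{eq:crit}
 k(t)\models\forall x\,\psi
 \quad\Longleftrightarrow\quad
 k\models\bigwedge_{r=1}^D(\rho_r\rightarrow\rho_r').
\end{equation}

In the situation of $(a)$, Lemma \ref{lem:den}$(c)$ shows that $V_D(k)$ and $V_D(l)$ vanish
for the same $D$. By Lemma \ref{lem:canonical}, \eqref{eq:crit} holds for $l$ with the same
sentences $\rho_r,\rho'_r$. Its right hand side is a boolean combination of existential
sentences, which proves $(a)$.

For $(b)$, note that the oracle decides $\Th_\exists(k)=\Th_\exists(k(t))$.
First ask it whether $k(t)\models\psi(t)$. If not, $\forall x\,\psi$ is false.
If so, search for $D$ with $V_D(k)\neq0$, compute $\chi$, and evaluate the right hand
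side of \eqref{eq:crit}.
\end{proof}

For the reduction in the other direction we have to deal with the constants at which $\psi$
may fail. In \cite[Proposition 5.7]{AF} this is done with an existential formula that holds
on all of $k$ and fails at $t$. We avoid such a formula by moving the denominator instead.

\begin{proposition}\label{prop:reduce}
For every field $k$, $\Th_\exists(k(t),t)$ is many-one reducible to
$\Th_{\forall_1\exists}(k(t))$.
\end{proposition}

\begin{proof}
Given an existential formula $\psi(x)$, we construct a $\forall_1\exists$-sentence $\tau\psi$
that is equivalent to $\psi(t)$ in $k(t)$. There are two cases.

Suppose first that $k$ has characteristic zero or contains arbitrarily large finite fields.
Then there is an elliptic curve over the prime field, with Weierstrass equation $e(u,w)=0$,
that has infinitely many $k$-points.
In characteristic zero take $w^2=u^3-2$, on which $(3,5)$ has infinite order.
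In positive characteristic any elliptic curve will do, by Hasse's bound. Put
\[
 \tau\psi\;:=\;\forall x\,\exists u,w\,\big(e(u,w)=0\wedge\psi(x+u)\big).
\]
If $\tau\psi$ holds, then (F2) gives $u\in k$ such that $\psi(t+u)$ holds, and the
$k$-automorphism $t\mapsto t-u$ yields $\psi(t)$.
Conversely, suppose that $\psi(t)$ holds, let $q$ be a denominator, and let $b\in k(t)$.
Only finitely many $u\in k$ satisfy $q(b+u)=0$. So $q(b+u)\neq0$ for some $k$-point $(u,w)$
of the curve, and $\psi(b+u)$ holds by Lemma \ref{lem:den}$(b)$.

In the remaining case $k$ has characteristic $p>0$, and the relative algebraic closure of
$\FF_p$ in $k$ is a finite field $\FF_Q$. Put
\[
 \tau\psi\;:=\;\forall x\,\big(x^Q=x\vee\psi(x)\big).
\]
Clearly $\tau\psi$ implies $\psi(t)$. Conversely, let $q$ be a denominator and let
$b\in k(t)\setminus\FF_Q$. Let $q_i$ arise from $q$ by raising the coefficients to the power $p^i$.
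As the $f_j$ have integer coefficients, $q_i$ is again a denominator.
Now $q_i(b)=q(b^{1/p^i})^{p^i}$, and the elements $b^{1/p^i}$ are pairwise distinct because
$b$ is transcendental over $\FF_p$.
Hence $q_i(b)\neq0$ for some $i$, and $\psi(b)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemma \ref{lem:vars}, replacing $k$ by $k(s)$ changes neither
$\Th_\exists(k(t),t)$ nor $\Th_{\forall_1\exists}(k(t))$, and similarly for $l$.
So if $\Th_\exists(k(t))=\Th_\exists(l(t))$, then Proposition \ref{prop:decide}$(a)$,
applied to $k(s)$ and $l(s)$, shows that $k(t)$ and $l(t)$ have the same
$\forall_1\exists$-theory. The converse is trivial.
The last sentence of $(a)$ follows from Lemma \ref{lem:den}$(a)$,$(c)$ and (F1).
For $(b)$, combine Proposition \ref{prop:decide}$(b)$ for $k(s)$ with
Proposition \ref{prop:reduce}.
\end{proof}

We now determine exactly when the $\forall_1\exists$-theory of $k(t)$ is contained in that of $l(t)$.
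By Lemma \ref{lem:vars}, there is no loss in taking the fields to be infinite.

\begin{proposition}\label{prop:inclusion}
For infinite fields $k,l$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item $\Th_{\forall_1\exists}(k(t))\subseteq\Th_{\forall_1\exists}(l(t))$.
\item For every $b\in l$ there are $l^*\succcurlyeq l$ and a subfield $k^*\equiv k$ of $l^*$
such that $b$ lies in $k^*$ or is transcendental over $k^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(b)\Rightarrow(a)$. Let $k(t)\models\forall x\,\psi$. Then $k\models\forall x\,\psi$ and
$V_D(k)\neq0$ for some $D$, and both statements pass to every $k^*\equiv k$.
Given $b\in l$, choose $k^*\subseteq l^*$ as in $(b)$.
Either $b\in k^*$ or $g_{k^*}(b)\neq0$, and in both cases $l^*\models\psi(b)$.
Hence $l\models\psi(b)$.
Moreover, $V_D(l^*)\neq0$, so $V_D(l)\neq0$, and thus $\psi$ also holds on $l(t)\setminus l$.

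$(a)\Rightarrow(b)$. By (F3) there is an embedding of some $A\succcurlyeq k(t)$ into some
$B\succcurlyeq l(t)$ whose image contains $b$.
Embed $A$ elementarily into an ultrapower $k(t)^{\mathcal U}$.
After replacing $B$ by an elementary extension, the embedding $A\to B$ extends to
$k(t)^{\mathcal U}$. Since $l\preccurlyeq_\exists B$, the field $B$ embeds over $l$ into some
$l^*\succcurlyeq l$.
By \L o\'s's theorem, $k^{\mathcal U}$ is relatively algebraically closed in $k(t)^{\mathcal U}$.
So its image in $l^*$ can serve as $k^*$.
\end{proof}

By (F3), the hypothesis of Theorem \ref{thm:old}$(a)$ gives condition $(b)$ with $b\in k^*$
in every case.

\begin{corollary}
$\Th_{\forall_1\exists}(k(t))$ is undecidable if $k$ is formally real, and if $k$ has
characteristic $p>0$ and does not contain $\overline{\FF}_p$.
\end{corollary}

\begin{proof}
In both cases $\Th_\exists(k(t),t)$ is undecidable, by \cite{Den} and by \cite{ES}
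(see the proof of \cite[Corollary 5.9]{AF}) respectively.
Now apply Proposition \ref{prop:reduce}.
\end{proof}

This drops the assumption in \cite[Corollary 5.9]{AF} that $k$ be perfect or large.
According to the recent preprint \cite[Corollary 1.6]{Feh}, which relies on a companion paper,
$\Th_\exists(k(t),t)$ is undecidable for every $k$ of positive characteristic.
Proposition \ref{prop:reduce} transfers that result to $\Th_{\forall_1\exists}(k(t))$ as well.

\begin{remark}\label{rem:manyone}
Let $S$ be a computably enumerable, undecidable set of primes, and let
$k=\QQ(\sqrt p:p\in S)$. Then $\Th_\exists(k(t),t)$ is computably enumerable.
But $\Th_{\forall_1\exists}(k(t))$ is not, since it contains $\forall x\,(x^2\neq p)$ exactly
for the primes $p\notin S$. So it is not many-one reducible to $\Th_\exists(k(t),t)$.
\end{remark}

\section{Two universal quantifiers}\label{sec:two}

\noindent
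Now let $n=2$, and fix an existential formula $\psi(x_1,x_2)$.
The zeros of $g_k$ form a plane curve, and only its rational components can have
nonconstant points in $k(\bt)$.

By a \emph{parametrization} we mean a pair $\phi\in k(T)^2$ with $k(\phi)=k(T)$.
The polynomials vanishing at $\phi$ form a prime ideal $P_\phi$ of height one in $k[X_1,X_2]$.
For $D$ with $V_D(k)\neq0$, put
\[
 R(k)=\{P_\phi: g_k(\phi)=0\},\qquad
 R'(k)=\{P_\phi: g_k(\phi)=0\text{ and }k(T)\models\psi(\phi)\},
\]
where $\phi$ runs over all parametrizations. These sets are finite, as each of their members is
generated by an irreducible factor of $g_k$.
Whether $k(T)\models\psi(\phi)$ depends only on $P_\phi$, because $\phi$ identifies $k(T)$ with
the fraction field of $k[X_1,X_2]/P_\phi$.

\begin{lemma}\label{lem:two}
Let $k$ be infinite, $N\geq2$, and $V_D(k)\neq0$. Then $k(\bt)\models\forall x_1,x_2\,\psi$
if and only if $k\models\forall x_1,x_2\,\psi$ and $R(k)=R'(k)$.
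\end{lemma}

\begin{proof}
The two conditions are necessary because $k$ and $k(t_1)$ are existentially closed in $k(\bt)$.
Assume that they hold, and let $b\in k(\bt)^2$.
If $b\in k^2$, then $\psi(b)$ holds by assumption, and if $g_k(b)\neq0$, then it holds by
Lemma \ref{lem:den}$(b)$.
Otherwise $k(b)$ has transcendence degree one over $k$, so $k(b)=k(s)$ by (F2).
Then $b=\phi(s)$ for a parametrization $\phi$ with $g_k(\phi)=0$.
Since $P_\phi\in R'(k)$, the formula $\psi(b)$ holds in $k(s)$, and hence in $k(\bt)$.
\end{proof}

\begin{lemma}\label{lem:count}
If $\Th_\exists(k)=\Th_\exists(l)$ and $V_D(k)\neq0$, then
$|R(k)|=|R(l)|$ and $|R'(k)|=|R'(l)|$.
\end{lemma}

\begin{proof}
Let $\chi$ be as in Lemma \ref{lem:canonical}, and let $F\in\{k,l\}$.
Distinct primes of height one are incomparable.
So $|R(F)|\geq r$ if and only if there are
\begin{enumerate}[$(i)$]
\item a polynomial $g$ whose coefficient tuple satisfies $\chi$ in $F$,
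\item pairs $\phi_1,\dots,\phi_r\in F(T)^2$ with $g(\phi_i)=0$,
\item polynomials $a_i,b_i\in F[X_1,X_2]$ with $a_i(\phi_i)=T\,b_i(\phi_i)\neq0$, and
\item polynomials $h_{ij}\in F[X_1,X_2]$, for $i\neq j$, with
$h_{ij}(\phi_i)=0\neq h_{ij}(\phi_j)$.
\end{enumerate}
To express $|R'(F)|\geq r$, one asks in addition for witnesses in $F(T)$ of each $\psi(\phi_i)$.
Once the degrees of all these polynomials and rational functions are bounded,
their existence is expressed by an existential sentence that is independent of $F$.
Each of the two inequalities is thus a countable disjunction of existential sentences,
and so it holds for $k$ if and only if it holds for $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}$(a)$]
If one of $k,l$ is finite, then $\Th_\exists(k)=\Th_\exists(l)$ forces $k\cong l$.
So let both be infinite, and suppose that $k(\bt)\models\forall x_1,x_2\,\psi$.
As $N\geq2$ and $k(t_1,t_2)\preccurlyeq_\exists k(\bt)$, we have
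$k(t_1,t_2)\models\psi(t_1,t_2)$. Hence $V_D(k)\neq0$ for some $D$, and then $V_D(l)\neq0$.
By Lemma \ref{lem:two}, $k\models\forall x_1,x_2\,\psi$ and $R(k)=R'(k)$.
The first statement passes to $l$ by hypothesis, and the second by Lemma \ref{lem:count}.
Now apply Lemma \ref{lem:two} to $l$.
\end{proof}

\begin{remark}
In contrast with Theorem \ref{thm:one}, equality of the existential theories is not enough here.
Let $k=\overline{\QQ}$, and let $l$ be the function field over $k$ of the curve $w^2=u^3-2$.
Then $\Th_\exists(k)=\Th_\exists(l)$. The sentence
$\forall u,w\,(w^2\neq u^3-2\vee\exists z\,z^2=u)$ holds in $k(\bt)$ by (F2).
It fails in $l(\bt)$, because the function $u\in l$ has a simple zero.
\end{remark}

\section{Counterexamples}\label{sec:counter}

\noindent
In each characteristic we need two sentences. One has three universal quantifiers and works
for every $N$, and the other has two universal quantifiers and works for $N=1$.
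Fractions in formulas are abbreviations, to be removed with further existential quantifiers.

We begin with characteristic zero. Let $\sigma(a)$ say that $a$ is a sum of two squares,
and let $\gamma(c)$ be $\exists w\,(w^2=c^4+1)$.
If $k$ is real closed, then $\gamma$ defines $k$ in $k(\bt)$ by (F2).
The next lemma adapts Denef's use of a twisted elliptic curve in \cite{Den}.

\begin{lemma}\label{lem:delta}
There is an existential formula $\delta(\varepsilon,f)$ such that:
\begin{enumerate}[$(a)$]
\item $\RR(\bt)\models\delta(\varepsilon,f)$ for all real $\varepsilon>0$ and all
$f\in\RR(\bt)\setminus\RR$.
\item If $k$ is real closed and $k(\bt)\models\delta(\varepsilon,t_1)$, then
$\varepsilon\in k$ and $\varepsilon$ exceeds some positive rational number.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(X)=X^3+X+1$, and let $E$ be the elliptic curve $Y^2=h(X)$.
Its $j$-invariant $6912/31$ is not an algebraic integer, so $\mathrm{End}(E)=\ZZ$ over
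every field of characteristic zero.
Let $F$ be such a field, and let $x,y,z\in F(t)$ satisfy
\begin{equation}\label{eq:twist}
 h(t)y^2=h(x),\qquad y\neq0,\qquad 4h(x)z=x^4-2x^2-8x+1 .
\end{equation}
Then $(t,s)\mapsto(x(t),s\,y(t))$ is a morphism $E\to E$ that commutes with negation.
It therefore has the form $P\mapsto mP+P_0$ with $2P_0=0$, and $m\neq0$ because $y\neq0$.
By the duplication formula, $z$ is the first coordinate of $2mP$, as a function of the first
coordinate $t$ of $P$. So $z/t$ takes the value $1/(4m^2)$ at $t=\infty$.
Conversely, for every $m\geq1$, multiplication by $m$ gives such a solution of
\eqref{eq:twist} in $\QQ(t)$.

Let $\delta(\varepsilon,f)$ say that there are $C,x,y,z$ such that \eqref{eq:twist} holds with
$f$ in place of $t$, and
\[
 \gamma(\varepsilon)\;\wedge\;\gamma(C)\;\wedge\;
 \sigma\Big(\varepsilon+\frac{C}{1+f^2}-\frac{fz}{f^2+z^2}\Big).
\]

$(a)$ Using the embedding $\RR(t)\to\RR(\bt)$, $t\mapsto f$, we may assume that $f=t$ and
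work in $\RR(t)$. Take the solution of \eqref{eq:twist} belonging to some $m$ with
$1/(4m^2)<\varepsilon$. The function $tz/(t^2+z^2)$ is bounded on $\RR$, and it is less than
$\varepsilon$ outside a compact interval.
For large $C\in\RR$, the argument of $\sigma$ is thus nonnegative on $\RR$, and hence is a sum
of two squares in $\RR(t)$.

$(b)$ We have $\varepsilon,C\in k$. Apply the first paragraph to the formally real field
$F=k(t_2,\dots,t_N)$ and to $t=t_1$. At $t_1=\infty$, the argument of $\sigma$ takes the value
$\varepsilon-a/(1+a^2)$, where $a=1/(4m^2)$ for some integer $m\neq0$.
A finite value of a sum of squares at an $F$-rational place is nonnegative in every ordering of $F$.
Hence $\varepsilon\geq a/(1+a^2)$.
\end{proof}

\begin{proposition}\label{prop:real}
Let $k$ be a nonarchimedean real closed field. Then
$\Th_{\forall_3\exists}(\RR(\bt))\not\subseteq\Th_{\forall_3\exists}(k(\bt))$ for every $N\geq1$, and
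$\Th_{\forall_2\exists}(\RR(t))\not\subseteq\Th_{\forall_2\exists}(k(t))$.
\end{proposition}

\begin{proof}
The sentence
\[
 \forall f,u,w\,\Big(w^2\neq u^4+1\;\vee\;\gamma(f)\;\vee\;\delta\big(\tfrac1{1+u^2},f\big)\Big)
\]
holds in $\RR(\bt)$ by (F2) and Lemma \ref{lem:delta}$(a)$.
By Lemma \ref{lem:delta}$(b)$, it fails in $k(\bt)$ for $f=t_1$, an infinitely large $u\in k$,
and $w=\sqrt{u^4+1}$.

For the second claim, consider
\[
 \forall f,g\,\Big(g=0\;\vee\;\gamma(f)\;\vee\;
 \exists a,\varepsilon\,\big(\gamma(a)\wedge\delta(\varepsilon,f)\wedge
 \sigma(g^2+(f-a)^2-\varepsilon)\big)\Big).
\]
Let $f,g\in\RR(t)$ with $f\notin\RR$ and $g\neq0$.
Choose $a\in\RR$ different from the values of $f$ at the finitely many zeros of $g$ in
$\mathbb P^1(\RR)$.
Then $g^2+(f-a)^2$ is a continuous map $\mathbb P^1(\RR)\to(0,\infty]$, so by compactness it has
a real lower bound $\varepsilon>0$. Thus the sentence holds in $\RR(t)$.

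In $k(t)$, take $f=t$ and a nonzero infinitesimal $g\in k$. The first two disjuncts are false.
If the third were true, then evaluation at $t=a\in k$ would give $g^2\geq\varepsilon$,
contradicting Lemma \ref{lem:delta}$(b)$.
\end{proof}

Now let $p$ be a prime, $Q=p^3$, and $G(X)=X^Q-X$. Put
\[
 \Phi(a,b)\;:=\;G(a)G(b)\neq0\;\wedge\;
 \exists w\,\Big(\frac1{G(b)}-\frac1{G(a)}=w^p-w\Big).
\]
In characteristic $p$, $\Phi(a,a^{p^i})$ holds for all $i\geq0$ whenever $G(a)\neq0$.
Indeed, $G(a^{p^i})=G(a)^{p^i}$, and $x^{p^i}-x=w^p-w$ for $w=\sum_{j<i}x^{p^j}$.
The idea of detecting Frobenius powers by such equations is due to Pheidas \cite{Phe},
and the count of simple zeros below also appears in \cite[Lemma 2.1]{Feh}.

\begin{lemma}\label{lem:Phi}
Let $F$ be algebraically closed of characteristic $p$, and let $a,b\in F(t)$.
\begin{enumerate}[$(a)$]
\item If $a\notin F(t)^p$ and $b\in F$, then $F(t)\not\models\Phi(a,b)$.
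\item If $F(t)\models\Phi(t,b)$, then $b\in\FF_Q(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $a\notin F(t)^p$ is a separable map $\mathbb P^1\to\mathbb P^1$, say of degree $d$.
The function $G(a)$ has $Qd$ zeros counted with multiplicity, and the multiplicities are
ramification indices of $a$. If $r$ of the zeros are simple, then the Riemann--Hurwitz formula
gives $(Qd-r)/2\leq 2d-2$, that is,
\[
 r\geq(Q-4)d+4 .
\]
On the other hand, $w^p-w$ has no simple pole for any $w\in F(t)$. This proves $(a)$.

In $(b)$, the element $b$ is nonconstant by $(a)$. So $b=a^{p^i}$ for some $a\notin F(t)^p$
and $i\geq0$, and then $1/G(a)-1/G(t)$ also has the form $w^p-w$.
Hence every simple zero of $G(a)$ is a zero of $G(t)$.
This gives $(Q-4)d+4\leq Q$, so $d=1$ since $Q>4$.
Thus $a$ is a M\"obius transformation that permutes $\FF_Q$, and therefore $a\in\FF_Q(t)$.
\end{proof}

\begin{proposition}\label{prop:charp}
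Let $k=\overline{\FF}_p$, and let $l\supsetneq k$ be algebraically closed. Then
$\Th_{\forall_3\exists}(k(\bt))\not\subseteq\Th_{\forall_3\exists}(l(\bt))$ for every $N\geq1$, and
$\Th_{\forall_2\exists}(k(t))\not\subseteq\Th_{\forall_2\exists}(l(t))$.
\end{proposition}

\begin{proof}
Consider the existential formula
\[
 \alpha(c,f)\;:=\;\exists b\,\big(\Phi(f,b)\wedge\Phi(f+c,b+c)\wedge G(b)\neq G(f)\big).
\]
It holds in $k(\bt)$ for all $c\in k$ and $f\notin k$:
choose $i\geq1$ with $c^{p^i}=c$, and let $b=f^{p^i}$.

We claim that $\alpha(c,t_1)$ fails in $l(\bt)$ for all $c\in l\setminus k$.
Suppose that $b$ is a witness, and let $F$ be an algebraic closure of $l(t_2,\dots,t_N)$.
Lemma \ref{lem:Phi}$(b)$, applied to the generators $t_1$ and $t_1+c$ of $F(t_1)$, shows that
\[
 b-t_1=(b+c)-(t_1+c)\in\FF_Q(t_1)\cap\FF_Q(t_1+c).
\]
This intersection is $\FF_Q$, because $t_1$ and $t_1+c$ are algebraically independent over $\FF_Q$.
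So $G(b)=G(t_1)$, a contradiction.

Let $e(u,w)=0$ be a Weierstrass equation of an elliptic curve over $\FF_p$. By (F2), the sentence
\[
 \forall f,u,w\,\big(e(u,w)\neq0\;\vee\;\exists z\,(z^p=f)\;\vee\;\alpha(u,f)\big)
\]
holds in $k(\bt)$. It fails in $l(\bt)$ for $f=t_1$ and any $l$-point $(u,w)$ of the curve
with $u\notin k$.

For $N=1$, consider
\[
 \forall f,g\,\Big(\exists z\,(z^p=f)\vee\alpha(g,f)\vee
 \exists a,\lambda_0,\dots,\lambda_{p-1}\,\Big(\Phi(a,g)\wedge
 a=\sum_{j=0}^{p-1}\lambda_j^pf^j\wedge\bigvee_{j=1}^{p-1}\lambda_j\neq0\Big)\Big).
\]
If $f\in k(t)$ is not a $p$-th power, then $1,f,\dots,f^{p-1}$ is a basis of $k(t)$ over $k(t)^p$.
So the last disjunct says that $\Phi(a,g)$ holds for some $a$ that is not a $p$-th power.
This is true for nonconstant $g$, while $\alpha(g,f)$ is true for constant $g$.
Hence the sentence holds in $k(t)$.
In $l(t)$ it fails for $f=t$ and $g\in l\setminus k$, by the claim and Lemma \ref{lem:Phi}$(a)$.
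\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}$(b)$]
For $n=1$, the implication follows from Theorem \ref{thm:one}$(a)$ and Lemma \ref{lem:vars}.
For $n=2\leq N$, it follows from part $(a)$.
In every other case, either $n\geq3$, or $n=2$ and $N=1$.
Then Propositions \ref{prop:real} and \ref{prop:charp} apply, since any two real closed fields
are elementarily equivalent, as are any two algebraically closed fields of characteristic $p$.
\end{proof}

\section{Laurent series fields}\label{sec:Laurent}

\noindent
We use the three-sorted language of valued fields, and all fields in this section have
characteristic zero. We write $\Hahn{k}{\Gamma}$ for the Hahn series field with residue field $k$
and value group $\Gamma$.
We need the following forms of the Ax--Kochen/Ershov theorem, see \cite{AK} and
\cite[Chapter 4]{PD}. They concern henselian valued fields of residue characteristic zero.
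\begin{enumerate}[$(i)$]
\item Two such fields are elementarily equivalent if their residue fields and their value groups are.
If the value groups are $\ZZ$-groups, this remains true with a constant for a uniformizer.
\item An extension of such fields is elementary if the induced extensions of residue fields and
of value groups are.
\end{enumerate}

For $n\geq0$, write $A\preccurlyeq_nB$ if $A$ is a substructure of $B$ and every $\Sigma_n$-sentence
with parameters in $A$ has the same truth value in $A$ and in $B$.
The next lemma is the standard step in Keisler's sandwich arguments, cf.\ \cite[\S5.2]{CK}.

\begin{lemma}\label{lem:sandwich}
Let $A,B$ be structures and $n\geq0$.
\begin{enumerate}[$(a)$]
\item $\Th_{\Pi_{n+1}}(A)\subseteq\Th_{\Pi_{n+1}}(B)$ if and only if
$B\preccurlyeq_nA'$ for some $A'\equiv A$.
\item If $A\subseteq B$, then $A\preccurlyeq_{n+1}B$ if and only if there is
$A'$ with $B\preccurlyeq_nA'$ and $A\preccurlyeq A'$.
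\end{enumerate}
\end{lemma}

\begin{proof}
If $B\preccurlyeq_nA'$, then $\Pi_{n+1}$-sentences pass from $A'$ to $B$.
Conversely, the inclusion in $(a)$ means that every $\Sigma_{n+1}$-sentence true in $B$ is true in $A$.
By compactness, $\Th(A)$ is then consistent with the $\Pi_n$-diagram of $B$, and a model of both
can be taken as $A'$.
Part $(b)$ is $(a)$ in the language with constants for the elements of $A$.
\end{proof}

\begin{proposition}\label{prop:Hahn}
If $k\preccurlyeq_nl$ and $\Gamma\preccurlyeq_n\Delta$, then
$\Hahn{k}{\Gamma}\preccurlyeq_n\Hahn{l}{\Delta}$ as valued fields.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear.
Let $k\preccurlyeq_{n+1}l$ and $\Gamma\preccurlyeq_{n+1}\Delta$.
By Lemma \ref{lem:sandwich}$(b)$ there are $k'\succcurlyeq k$ and $\Gamma'\succcurlyeq\Gamma$
with $l\preccurlyeq_nk'$ and $\Delta\preccurlyeq_n\Gamma'$.
Then $\Hahn{l}{\Delta}\preccurlyeq_n\Hahn{k'}{\Gamma'}$ by induction, and
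$\Hahn{k}{\Gamma}\preccurlyeq\Hahn{k'}{\Gamma'}$ by $(ii)$.
The other direction of Lemma \ref{lem:sandwich}$(b)$ finishes the proof.
\end{proof}

The following proof begins by counting generators of a residue field, a device used for
existential fragments in \cite{AFex}.

\begin{proposition}\label{prop:AnE}
If $\Th_{\forall_n\exists}(k)\subseteq\Th_{\forall_n\exists}(l)$, then
$\Th_{\forall_n\exists}(\ps{k},v_t)\subseteq\Th_{\forall_n\exists}(\ps{l},v_t)$.
\end{proposition}

\begin{proof}
Let $\forall x_1,\dots,x_n\,\psi$ hold in $(\ps{k},v_t)$, with $\psi$ existential, and write $v=v_t$.
Let $b$ be an $n$-tuple from the appropriate sorts of $(\ps{l},v)$.
Lift each entry of $b$ to the field sort, and let $F\subseteq\ps{l}$ be the field generated by the
$n$ lifts.

Every finite subset of $Fv$ lies in a subfield of $l$ generated by $n$ elements.
Indeed, if $v$ is trivial on $F$, then $Fv\cong F$.
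Otherwise $\mathrm{trdeg}(Fv/\QQ)\leq n-1$ by Abhyankar's inequality, and the primitive element
theorem applies.
By (F3), and by compactness in a language with a predicate for a subfield, there are therefore
$l^*\succcurlyeq l$ and a subfield $k^*\equiv k$ of $l^*$ that contains $Fv$.

If $v$ is trivial on $F$, replace $F$ by $F(t)$, which does not change $Fv$. Now $vF\cong\ZZ$.
By Zorn's lemma, choose a subfield $M$ of $\ps{l^*}$ that is maximal subject to
$F\subseteq M$, $vM=vF$ and $Mv\subseteq k^*$.
It equals its henselization inside $\ps{l^*}$, by maximality.

Suppose that $a\in k^*\setminus Mv$. If $a$ is transcendental over $Mv$, let $a'\in\ps{l^*}$ be any
lift of $a$. If $a$ is algebraic over $Mv$, use Hensel's lemma to choose a lift $a'$ that is a root of
a monic lift to $M$ of the minimal polynomial of $a$.
In both cases $M(a')$ has value group $vM$ and residue field $Mv(a)$, contradicting maximality.
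So $Mv=k^*$.

By $(i)$ we have $(M,v)\equiv(\ps{k},v_t)$. Hence $\psi(b)$ holds in $M$, and so in $\ps{l^*}$.
By $(ii)$, it holds in $\ps{l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Laurent}]
An inclusion of $\Sigma_n$-theories is the reverse inclusion of $\Pi_n$-theories.
So for the inclusions in $(a)$ and $(c)$ we may take $\mathsf F=\Pi_n$.

In $(c)$, Lemma \ref{lem:sandwich}$(a)$ gives $k'\equiv Kv$ and $\Gamma'\equiv vK$ with
$Lw\preccurlyeq_{n-1}k'$ and $wL\preccurlyeq_{n-1}\Gamma'$.
By $(i)$ and Proposition \ref{prop:Hahn},
\[
 (L,w)\;\equiv\;\Hahn{Lw}{wL}\;\preccurlyeq_{n-1}\;\Hahn{k'}{\Gamma'}\;\equiv\;(K,v),
\]
and the claim follows. In $(a)$ we obtain in the same way $k'\equiv k$ with
\[
 (\ps{l},v_t,t)\;\preccurlyeq_{n-1}\;(\ps{k'},v_t,t)\;\equiv\;(\ps{k},v_t,t).
\]
The inclusion in $(b)$ is Proposition \ref{prop:AnE}.

The reductions follow from these inclusions by a compactness argument, as in
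\cite[Corollary 6.7]{AF}.
Let $H$ be the computably axiomatized theory of henselian valued fields of residue characteristic zero
whose value group is a $\ZZ$-group, with a constant for a uniformizer in case $(a)$.
By $(i)$, each model $K$ of $H$ is elementarily equivalent to $\ps{Kv}$.
Let $\varphi$ be a sentence of the fragment in question.
If $K\models H\cup\{\varphi\}$, then by what we have proved, $\varphi$ follows from $H$ together with
the sentences of that fragment that hold in the residue field $Kv$.
By compactness, a single such sentence $\theta_K$ suffices.
By compactness again, $\varphi$ is equivalent modulo $H$ to a finite disjunction of the $\theta_K$,
read in the residue field.
So $\varphi$ is equivalent modulo $H$ to a sentence of the same fragment about the residue field.
A search through the proofs from $H$ finds one, and this is the required reduction.
\end{proof}

\end{document}
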